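\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\der}{{\rm d}}
\newcommand{\dz}{\wedge}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\e}{{\rm e}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\tho}{\text{\th}}

\begin{document}
\title{Bach flat spacetimes with a twisting shearfree congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all Lorentzian 4-metrics whose Weyl tensor has a repeated principal null direction tangent to twisting shearfree geodesics. We integrate their Bach equations along the geodesics and reduce them to five equations on the underlying 3-dimensional CR manifold. The Bach flat metrics of Hill and Nurowski belong to the simplest branch of solutions, which we characterize completely. We give explicit solutions of Petrov types II, III and N which are not conformally Einstein, the last two on closed manifolds. We also show that the Goldberg--Sachs theorem fails for Bach flat metrics of Lorentzian signature.
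\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns 4-dimensional spacetimes foliated by \emph{twisting shearfree null geodesics}. The space of these geodesics is locally a strictly pseudoconvex 3-dimensional CR manifold $M$, and the spacetime is called a \emph{lift} of $M$. The Einstein equations for a lift can be integrated along the geodesics, leaving equations on $M$; see \cite{LN,HLN}, \cite[Theorem 11.1]{HN}, and \cite{Ga} for smooth solvability in the presence of pure radiation. Our aim is to do the same for the conformally invariant, fourth order \emph{Bach equations}.

Two classes of Bach flat lifts which are not conformally Einstein have been studied. The first consists of the Fefferman metrics of those CR manifolds whose obstruction density $\Ob$ vanishes \cite{NPl,NS,GH}. The second is due to Hill and Nurowski. To an oriented congruence on $M$ with twist and without shear they attach two relative invariants $K_1,K_2$ and a family of metrics $g_t$. They prove that $g_t$ is Bach flat if $K_1\equiv0$ and $t=1$ or $t=-\frac13$, and they find two more solutions with $t=\frac14$ \cite[Theorem 10.3 and \S10.2]{HN}. In both classes the metric is constant along the geodesics.

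The closest general result is that of Taghavi-Chabert \cite{TC}. For a congruence tangent to a repeated principal null direction $k$ he integrated \emph{one} of the nine Bach equations, $B(k,k)=0$. He showed that the metric then differs from Fefferman's by finitely many Fourier modes, and he expressed its Weyl tensor in CR terms. We rederive this in our conventions and go on to the other eight equations, which to our knowledge have not been reduced before.

The result is Theorem \ref{main}. It replaces the sufficient condition of \cite{HN} by \emph{necessary and sufficient} conditions, valid for \emph{every} lift with $k$ repeated. No symmetry, CR function or analyticity is assumed. In Section \ref{app1} we determine all Bach flat lifts which are constant along the geodesics. They are governed by the equation $\Ob=-\frac43|F|^2$, where $F$ represents a closed section of the canonical bundle, and this equation accounts for the values $t=1,-\frac13$.

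For Einstein metrics $k$ is automatically repeated, by the Goldberg--Sachs theorem. Trautman asked whether the Bach equations have the same consequence, and Gover, Hill and Nurowski gave a counterexample of Euclidean signature \cite{GHN}. Section \ref{app2} contains a \emph{Lorentzian} one; we know of no earlier such example. So our hypothesis on $k$ cannot be dropped. In Section \ref{disc} we construct CR functions from the Bach equations. We obtain local embeddability of $M$ only in Petrov type N, and leave the general case open.

Everything is smooth, and local unless we say otherwise. Juxtaposition of 1-forms is the symmetrized tensor product. We use the spin coefficient formalism of \cite{NP,PR}, in signature $(+---)$. The calculations are done by hand, and the intermediate expressions are displayed.

\section{CR manifolds and their lifts}
Let $(\la,\mu)$ represent a strictly pseudoconvex CR structure on $M$, and choose it so that $\der\la=i\mu\dz\bar\mu$. Webster's structure equations \cite{We} define a real 1-form $\Gamma$, the torsion $A$ and the real curvature $R$:
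\begin{equation}\label{str}
\begin{aligned}
\der\mu&=i\Gamma\dz\mu+\bar A\,\la\dz\bar\mu,\\
\der\Gamma&=iR\,\mu\dz\bar\mu+i\pb A\,\mu\dz\la-i\pa\bar A\,\bar\mu\dz\la .
\end{aligned}
\end{equation}
The derivatives occurring here are defined in (\ref{ops}) below. By \cite[\S\S1.3--1.4]{HLN}, every lift of $M$ is locally, up to a nonvanishing factor,
\begin{equation}\label{met}
g=2\la\,\big(\der r+\xi+X\mu+\bar X\bar\mu+H\la\big)-2\mu\bar\mu .
\end{equation}
Here $X$ (complex) and $H$ (real) are functions on $M\times\mathbb R$, the congruence is tangent to $D=\pa_r$, and $\xi$ is a real 1-form on $M$. We could absorb $\xi$ in $X$ and $H$, but it is useful to keep it. Moving a multiple of $\la$ from $\xi$ to $H\la$ we always arrange that
\begin{equation}\label{dxi}
\der\xi=\la\dz(E\mu+\bar E\bar\mu)
\end{equation}
for some function $E$ on $M$.

A function has \emph{weight} $s$ if it is multiplied by $\e^{-is\psi}$ when $\mu$ is multiplied by $\e^{i\psi}$. Thus $R,H$ have weight $0$, $X,E$ have weight $1$, and $A$ has weight $2$. For $f$ of weight $s$ we put
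\begin{equation}\label{ops}
\der f+is\Gamma f=\pa f\,\mu+\pb f\,\bar\mu+\pa_0f\,\la+Df\,(\der r+\xi).
\end{equation}
The operator $\pa$ raises the weight by one and $\pb$ lowers it by one. The operator $D$ commutes with $\pa,\pb,\pa_0$, and $\der^2=0$ gives
\begin{equation}\label{com}
[\pa,\pb]=-i\pa_0-sR,\qquad [\pb,\pa_0]=\bar A\pa+s(\pa\bar A)+\bar ED .
\end{equation}
We shall need
\begin{equation}\label{cartan}
T=\tfrac16\pa R-\tfrac{2i}3\pb A,\qquad C=\pa T-\pa_0A+\tfrac i2RA,\qquad \Ob=\pb^2C-i\bar AC .
\end{equation}
Here $C$ is Cartan's invariant, and $\Ob$ is a constant multiple of the obstruction density. It is real, and it becomes $f^{-3}\Ob$ when $\la$ is replaced by $f\la$, $f>0$; see \cite{CE}.

\section{Curvature of the lifts}
\subsection{Spin coefficients}
We use the null tetrad
$$D,\qquad \Delta=\pa_0-HD,\qquad \delta=\pb-\bar XD,\qquad \bar\delta=\pa-XD .$$
On weighted functions these symbols include the $\Gamma$ term of (\ref{ops}). Put
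\begin{equation}\label{Snu}
\begin{gathered}
\tau=\tfrac12D\bar X,\qquad S=\tfrac12H+\tfrac i2(\delta X-\bar\delta\bar X),\qquad \gamma_0=\tfrac12(DH+iS),\\
\nu=\bar\delta H-\Delta X-A\bar X-E .
\end{gathered}
\end{equation}
On functions of weight $0$ we have $[\Delta,D]=(DH)D$, $[\delta,D]=2\tau D$, $[\bar\delta,\Delta]=A\delta-\nu D$ and $[\bar\delta,\delta]=-i\Delta-2iSD$. Comparison with the Newman--Penrose commutators shows that $\tau$ is the spin coefficient of that name, and that
\begin{gather*}
\kappa=\sigma=0,\quad \rho=\tfrac i2,\quad \epsilon=\tfrac i4,\quad \tau'=\bar\tau,\quad \rho'=-iS,\quad \sigma'=-A,\quad \kappa'=-\nu,\\
\alpha=\tfrac12\bar\tau+\tfrac i2\Gamma(\bar\delta),\qquad \beta=\tfrac12\tau+\tfrac i2\Gamma(\delta),\qquad \gamma=\gamma_0+\tfrac i2\Gamma(\Delta).
\end{gather*}
At any given point $\Gamma$ can be made to vanish by rotating $\mu$. It then enters the Newman--Penrose equations only through $\der\Gamma$, which is given by (\ref{str}).

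The equations for $D\sigma$ and $D\beta$ give $\Psi_0=0$ and $\Psi_1=\frac14D(D+i)\bar X$. So $D$ is a \emph{repeated} principal null direction iff $X=y+x\e^{ir}$ with $x,y$ functions on $M$. From now on we assume this, and we move $y\mu+\bar y\bar\mu$ into $\xi$, keeping (\ref{dxi}). Thus
\begin{equation}\label{DX}
DX=iX,\qquad \tau=-\tfrac i2\bar X,\qquad S=\tfrac12H+\tfrac i2(\pb X-\pa\bar X)+|X|^2 .
\end{equation}

\subsection{The Weyl and Ricci tensors}
The equations for $\Delta\rho$, $D\gamma$ and $\delta\alpha-\bar\delta\beta$ read
\begin{align*}
\Psi_2+2\Lambda&=\bar\delta\tau-\tfrac12S-|\tau|^2+\tfrac i2DH,\\
\Psi_2-\Lambda+\Phi_{11}&=D\gamma_0+\tfrac i4DH+|\tau|^2,\\
-\Psi_2+\Lambda+\Phi_{11}&=\tfrac12(\delta\bar\tau-\bar\delta\tau)+\tfrac12R+S-i\gamma_0 .
\end{align*}
Solving them, and using the equations for $\Delta\alpha-\bar\delta\gamma$ and $\Delta\sigma'$, we get
\begin{equation}\label{weyl}
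\begin{aligned}
6\Psi_2&=(D+i)(D+2i)H-3i\pb X-3|X|^2-R,\\
\Psi_3&=\bar\delta\big(\gamma_0+\tfrac{3i}4H\big)-i\Delta X-\tfrac{3i}4E-\tfrac12\pb A,\\
\Psi_4&=\bar\delta\nu-\pa_0A-(DH+2iS)A,\\
2\Phi_{11}&=\tfrac12D^2H+\tfrac32S+\tfrac14|X|^2+\tfrac12R .
\end{aligned}
\end{equation}
The equations for $D\rho$, $D\tau$, $\delta\tau$, $D\nu$ and $\delta\nu$ give
\begin{equation}\label{ric}
\begin{gathered}
\Phi_{00}=\tfrac14,\qquad \Phi_{01}=-\tfrac34\bar X,\qquad \Phi_{02}=-\tfrac i2(\bar A+\pb\bar X)+\tfrac34\bar X^2,\\
\Phi_{21}=\bar\Phi_{12}=(D+\tfrac i2)\nu+\tfrac i2(\Delta+iS)X-\Psi_3,\\
\Phi_{22}=\delta\nu-i\Delta S+S^2-|A|^2-iS\,DH-\tfrac i2(X\bar\nu+\bar X\nu).
\end{gathered}
\end{equation}

\subsection{The Bach tensor}
Up to a constant factor the Bach tensor is \cite[\S6.8]{PR}
$$B_{\sf ABA'B'}=\big(\nabla^{\sf C}_{\sf A'}\nabla^{\sf D}_{\sf B'}+\Phi^{\sf CD}{}_{\sf A'B'}\big)\Psi_{\sf ABCD}.$$
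It is real, symmetric, trace-free and divergence-free. We label its components $B_{jk}=\bar B_{kj}$ in the same way as the $\Phi_{jk}$.

Since $\kappa=\sigma=0$, the divergence of a symmetric spinor $\phi$ with $n$ indices has, up to a common sign, the components \cite[\S4.12]{PR}
\begin{equation}\label{div}
\begin{aligned}
&\tho\phi_{k+1}-\eth'\phi_k-k\sigma'\phi_{k-1}+(k+1)\tau'\phi_k-(n-k)\rho\phi_{k+1},\\
&\eth\phi_{k+1}-\tho'\phi_k-k\kappa'\phi_{k-1}+(k+1)\rho'\phi_k-(n-k)\tau\phi_{k+1}.
\end{aligned}
\end{equation}
On a quantity of boost weight $b$ and weight $s$ the operators are
$$\tho=D+\tfrac i2s,\quad \tho'=\Delta-b\,DH+isS,\quad \eth=\delta-b\tau,\quad \eth'=\bar\delta-b\bar\tau .$$
For $\Psi_k$ we have $(b,s)=(2-k,k-2)$, so for the Weyl spinor (\ref{div}) becomes
\begin{equation}\label{pq}
\begin{aligned}
p_k&=\big(D+i(k-\tfrac52)\big)\Psi_{k+1}-(\bar\delta-3\bar\tau)\Psi_k+kA\Psi_{k-1},\\
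q_k&=\big(\delta+(2k-5)\tau\big)\Psi_{k+1}-\big(\Delta+(k-2)DH+(2k-1)iS\big)\Psi_k+k\nu\Psi_{k-1}.
\end{aligned}
\end{equation}
Here $p_0=q_0=0$, and $(b,s)$ equals $(2-k,k-1)$ for $p_k$ and $(1-k,k-2)$ for $q_k$.

Now we apply (\ref{div}) again, with $n=3$. The first line applied to $p$ goes into $B_{j0}$. The two lines applied to $q$ go into $B_{j1}$ and $B_{j2}$, to which the primed index adds $\bar\tau'p_{j+1}-\bar\rho'p_j$ and $\bar\sigma'p_{j+1}-\bar\kappa'p_j$, respectively. This gives
\begin{align}
B_{00}={}&(D-\tfrac{3i}2)p_1+\Phi_{00}\Psi_2=(D-i)(D-2i)\Psi_2,\label{b00}\\
B_{01}={}&(D-2i)q_1+\tau p_1+\Phi_{01}\Psi_2,\label{b01}\\
B_{02}={}&(\delta-3\tau)q_1-\bar Ap_1+\Phi_{02}\Psi_2,\label{b02}\\
B_{11}={}&(D-i)q_2-(\bar\delta-2\bar\tau)q_1+\tau p_2-iSp_1+\Phi_{01}\Psi_3-2\Phi_{11}\Psi_2,\label{b11}\\
B_{21}={}&Dq_3-(\bar\delta-2\bar\tau)q_2+2Aq_1+\tau p_3-iSp_2\label{b21}\\
&+\Phi_{01}\Psi_4-2\Phi_{11}\Psi_3+\Phi_{21}\Psi_2,\nonumber\\
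B_{22}={}&(\delta+\tau)q_3-(\Delta+DH+3iS)q_2+2\nu q_1-\bar Ap_3+\bar\nu p_2\label{b22}\\
&+\Phi_{02}\Psi_4-2\Phi_{12}\Psi_3+\Phi_{22}\Psi_2 .\nonumber
\end{align}

\begin{lemma}\label{bianchi}
If $B_{00}=B_{01}=B_{02}=0$, then $DB_{11}=0$. If also $B_{11}=0$, then $(D+i)B_{21}=0$. If also $B_{21}=0$, then $DB_{22}=0$.
\end{lemma}
\begin{proof}
The $B_{jk}$ satisfy the contracted Bianchi identities for the $\Phi_{jk}$ with $\Lambda=0$. Under the successive assumptions these reduce to $\tho B_{11}=2(\rho+\bar\rho)B_{11}$, $\tho B_{21}=(\rho+2\bar\rho)B_{21}$ and $\tho B_{22}=(\rho+\bar\rho)B_{22}$. Now $\rho=\frac i2$, and the three weights are $0,1,0$.
\end{proof}

\section{Reduction of the Bach equations}
We say that $f$ has \emph{mode} $n$ if $Df=inf$. Such an $f$ is $\e^{inr}$ times a function on $M$. The operators $\pa,\pb,\pa_0$ preserve the mode, and on mode $n$
$$\delta=\pb-in\bar X,\qquad \bar\delta=\pa-inX,\qquad \Delta=\pa_0-inH .$$
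The part of mode $n$ of a trigonometric polynomial $f$ in $r$ is denoted by $[f]_n$.

\subsection{The components $B_{00}$, $B_{01}$, $B_{02}$}
By (\ref{weyl}) and (\ref{b00}), the equation $B_{00}=0$ is
$$(D^2+1)(D^2+4)H=-2(R+3|X|^2).$$
Its general real solution can be written as
\begin{equation}\label{H}
H=-\tfrac12(U+\bar U)-(V+\bar V)-\tfrac i2(\pb X-\pa\bar X)-\tfrac12R-\tfrac32|X|^2,
\end{equation}
with arbitrary $U$ of mode $2$ and $V$ of mode $1$, both of weight $0$. Then $\Psi_2=U+V$, and
$$p_1=\tfrac i2(U-V),\qquad q_1=\pb U+(\pb V-\tfrac i2\bar XU)+\tfrac i2\bar XV .$$
Inserting this in (\ref{b01}) we find $B_{01}=-i(\pb V-i\bar XU)$. Suppose that this vanishes. The parts of (\ref{b02}) of modes $1$, $0$, $-1$ are
\begin{gather*}
-\tfrac i2\bar X\pb U+\tfrac i2\pb(\bar XU)-\tfrac i2U\pb\bar X+\tfrac i2\bar AV-\tfrac i2\bar AV,\\
\tfrac i2\pb(\bar XV)-\tfrac14\bar X^2U-\tfrac i2V\pb\bar X+\tfrac34\bar X^2U,\qquad
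-\tfrac34\bar X^2V+\tfrac34\bar X^2V,
\end{gather*}
and all three are zero. There remains $B_{02}=\pb^2U-i\bar AU$. In the next two subsections we assume that $B_{00}=B_{01}=B_{02}=0$.

\subsection{The modes of the curvature}
We abbreviate $\bar a=\pa\bar X$. From (\ref{DX}), (\ref{weyl}) and (\ref{H}) we read off
$$
\begin{array}{c|ccc}
\text{mode}&H&S&2\Phi_{11}\\ \hline
-1&-\bar V+\frac i2\bar a&-\frac12\bar V-\frac i4\bar a&-\frac14\bar V-\frac{5i}8\bar a\\[2pt]
-2&-\frac12\bar U&-\frac14\bar U&\frac58\bar U
\end{array}
$$
as well as $[S]_0=\frac14(|X|^2-R)$ and
$$\gamma_0+\tfrac{3i}4H=-iU-\tfrac{3i}2V+\tfrac12\pb X-\tfrac i2R-i|X|^2-\tfrac i2\bar V .$$
Hence $[\Psi_3]_{-1}=-\frac i2\pa\bar V+\frac12X\bar U$, which is zero because $B_{01}=0$. So
$$\Psi_3=F+Y-(i\pa U+\tfrac12XV)-\tfrac32XU,$$
where the parts of modes $0$ and $1$ are
\begin{align}
F&=-\tfrac{3i}4E-\tfrac i2\pa R-\tfrac12\pb A-i\bar X\pa X-\tfrac{3i}2X\pa\bar X+\tfrac32X\bar V,\label{F}\\
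Y&=\tfrac12\pa\pb X-i\pa_0X+\tfrac12(R+3|X|^2)X-\tfrac{3i}2\pa V .\label{Y}
\end{align}
In (\ref{Snu}) we eliminate $E$ and $\pa_0X$ by means of (\ref{F}) and (\ref{Y}). The nonzero modes of $\nu$ are then
\begin{gather*}
[\nu]_{-2}=-\tfrac12\pa\bar U,\qquad [\nu]_{-1}=\tfrac i2\pa\bar a-A\bar X-\tfrac i2X\bar U,\\
[\nu]_0=T-\tfrac{4i}3F-\tfrac16\bar X\pa X-\tfrac12X\bar a,\\
[\nu]_1=-iY+\tfrac12\pa V,\qquad [\nu]_2=-\tfrac12\pa U,\qquad [\nu]_3=\tfrac i2XU .
\end{gather*}
The lowest mode of $\Psi_4$ is $[\Psi_4]_{-2}=-\frac12(\pa^2\bar U+iA\bar U)$, which is zero because $B_{02}=0$. The next two, $P=[\Psi_4]_{-1}$ and $Q=[\Psi_4]_0$, are
\begin{align}
P&=\tfrac i2\pa^3\bar X-2A\pa\bar X-\bar X\pa A-\tfrac i2\bar U\pa X-\tfrac{3i}2X\pa\bar U,\label{P}\\
Q&=C-\tfrac{4i}3\pa F-\tfrac16\bar X\pa^2X-\tfrac23\pa X\pa\bar X-X\pa^2\bar X-\tfrac{3i}2A|X|^2+\tfrac12X^2\bar U .\label{Q}
\end{align}
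From (\ref{pq}) and (\ref{ric}) we obtain
\begin{gather*}
[q_1]_0=\tfrac i2\bar XV,\quad [p_2]_0=-\tfrac i2F,\quad [p_2]_1=\tfrac i2Y-\pa V,\quad [p_3]_0=\tfrac i2Q-\pa F,\\
[q_2]_{-1}=\tfrac i2\bar XF+\tfrac i4\bar UV,\qquad [\Phi_{21}]_{-2}=\tfrac{3i}4\pa\bar U,\\
[q_2]_0=\pb F-\tfrac i2\bar XY-\tfrac i4|U|^2+\tfrac i2|V|^2-\tfrac54\bar aV,\\
[q_3]_{-1}=\pb P-\tfrac i2\bar XQ+(\tfrac{3i}2\bar V-\tfrac74\bar a)F-\tfrac i4\bar UY-\tfrac32V\pa\bar U .
\end{gather*}
The functions $q_1,p_2,q_2,\Phi_{21}$ have no modes lower than those displayed.

\subsection{The components $B_{11}$, $B_{21}$, $B_{22}$}
By Lemma \ref{bianchi}, $B_{11}$ has mode $0$. The six terms of (\ref{b11}) contribute to this mode, in order,
\begin{gather*}
-i\pb F-\tfrac12\bar XY-\tfrac14|U|^2+\tfrac12|V|^2+\tfrac{5i}4\bar aV,\qquad -\tfrac i2\pa(\bar XV),\qquad \tfrac14\bar XY+\tfrac i2\bar X\pa V,\\
-\tfrac18|U|^2+\tfrac14|V|^2+\tfrac i8\bar aV,\qquad -\tfrac34\bar XY,\qquad -\tfrac58|U|^2+\tfrac14|V|^2+\tfrac{5i}8\bar aV .
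\end{gather*}
Therefore
$$B_{11}=-i\pb F-\bar XY+\tfrac{3i}2\bar aV+|V|^2-|U|^2 .$$
If this vanishes, $B_{21}$ has mode $-1$. The eight terms of (\ref{b21}) contribute
\begin{gather*}
-i\pb P-\tfrac12\bar XQ+(\tfrac32\bar V+\tfrac{7i}4\bar a)F-\tfrac14\bar UY+\tfrac{3i}2V\pa\bar U,\qquad -\tfrac i2\pa(\bar XF)-\tfrac i4\pa(\bar UV),\\
0,\qquad \tfrac14\bar XQ+\tfrac i2\bar X\pa F,\qquad (\tfrac14\bar V+\tfrac i8\bar a)F-\tfrac18\bar UY-\tfrac i4\bar U\pa V,\\
-\tfrac34\bar XQ,\qquad (\tfrac14\bar V+\tfrac{5i}8\bar a)F-\tfrac58\bar UY,\qquad \tfrac{3i}4V\pa\bar U .
\end{gather*}
Therefore
$$B_{21}=-i\pb P-\bar XQ+2(\bar V+i\bar a)F-\bar UY+2iV\pa\bar U-\tfrac i2\bar U\pa V .$$
If this vanishes as well, then $B_{22}=[B_{22}]_0$. At each step we have computed a component of the Bach tensor under the sole assumption that the preceding ones vanish. This proves our main result.

\begin{theorem}\label{main}
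Let $M$ be a strictly pseudoconvex 3-dimensional CR manifold. A lift of $M$ whose congruence is tangent to a repeated principal null direction is Bach flat if and only if it is locally, up to a factor, a metric \eqref{met} of the following kind. The form $\xi$ satisfies \eqref{dxi}, the function $H$ is given by \eqref{H}, the functions $X,V,U$ have modes $1,1,2$, and
\begin{align}
\pb V&=i\bar XU,\label{e1}\\
\pb^2U&=i\bar AU,\label{e2}\\
\pb F&=i\bar XY+\tfrac32V\pa\bar X+i(|U|^2-|V|^2),\label{e3}\\
\pb P&=i\bar XQ+2(\pa\bar X-i\bar V)F+i\bar UY+2V\pa\bar U-\tfrac12\bar U\pa V,\label{e4}\\
[B_{22}]_0&=0 .\label{e5}
\end{align}
Here $F,Y,P,Q$ are given by \eqref{F}--\eqref{Q}, and $[B_{22}]_0$ is the constant term of the trigonometric polynomial \eqref{b22}. If \eqref{e5} is omitted, one obtains precisely those lifts of this class whose Bach tensor is a multiple of $\la\otimes\la$.
\end{theorem}

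Each of the five equations has a single mode, so it is an equation on $M$. Equations (\ref{e3}) and (\ref{e5}) each impose one real condition, since $B_{11}$ and $B_{22}$ are real. Every solution is periodic in $r$ and defines a Bach flat metric on $M\times\mathbb S^1$.

\subsection{Two special cases}
The expansion of (\ref{e5}) is long in general. We carry it out in the two cases needed below.

\begin{proposition}\label{special}
\emph{(i)} If $U=V=Y=F=0$, then $\Psi_2=\Psi_3=0$, $\Psi_4=P+Q$, and the Bach equations are
$$\pb P=i\bar XQ,\qquad \pb^2Q=i\bar AQ .$$
\emph{(ii)} If $X=V=0$, the Bach equations are $\pb^2U=i\bar AU$, $\pb F=i|U|^2$ and
\begin{equation}\label{e5b}
\Ob+\tfrac43|F|^2=\tfrac23R|U|^2+\tfrac16|\pa U|^2+\tfrac76|\pb U|^2+\tfrac43{\rm Re}(\bar U\pa\pb U)+\tfrac13{\rm Im}(\bar U\pa_0U).
\end{equation}
\end{proposition}
\begin{proof}
(i) Here $\nu$ has no positive modes, and by (\ref{weyl}) neither has $\Psi_4$. So $B_{22}=(\delta+\tau)^2\Psi_4-\frac i2\bar A(Q-P)+\Phi_{02}\Psi_4$, whose constant term is $\pb^2Q-i\bar AQ$.

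(ii) Here $Y=P=\tau=0$ and $S=\frac12H$, so (\ref{e1}) and (\ref{e4}) are trivial. Assuming the first two stated equations, we have
\begin{gather*}
q_1=\pb U,\qquad [p_2]_2=\tfrac12\pa U,\qquad [q_2]_0=\tfrac{3i}4|U|^2,\qquad [q_2]_2=-i\pa\pb U-\tfrac i4RU,\\
[q_3]_0=\pb Q-\pa_0F+\tfrac{5i}4RF-\tfrac34\bar U\pa U-\tfrac32U\pa\bar U,\qquad [\Phi_{21}]_0=\tfrac i2[\nu]_0-F,\\
[\Phi_{21}]_2=-\tfrac i4\pa U,\qquad [\Phi_{22}]_{-2}=-\tfrac12\pb\pa\bar U+\tfrac i4\pa_0\bar U+\tfrac18R\bar U .
\end{gather*}
Thus $[B_{22}]_0=I_1+I_2$, where
\begin{align*}
I_1={}&\pb^2Q-i\bar AQ-\pb\pa_0F+\tfrac{5i}4\pb(RF)+\bar A\pa F+\tfrac i2(\bar T+\tfrac{4i}3\bar F)F+2|F|^2,\\
I_2={}&-\tfrac34(i\pa_0+R)|U|^2-\tfrac32|\pa U|^2-\tfrac52|\pb U|^2\\
&-\tfrac34\bar U\pb\pa U-\tfrac54\bar U\pa\pb U-2U\pb\pa\bar U+\tfrac i4U\pa_0\bar U .
\end{align*}
By (\ref{com}),
\begin{align*}
\pb\pa_0F&=\pa_0\pb F+\bar A\pa F+(\pa\bar A)F,\\
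(\pb^2-i\bar A)\pa F&=(\pb\pa+i\pa_0+R)\pb F+(\pb R+i\pa\bar A)F .
\end{align*}
Since $Q=C-\frac{4i}3\pa F$, the terms $F\pb R$, $F\pa\bar A$ and $\bar A\pa F$ cancel from $I_1$, leaving
$$I_1=\Ob+\tfrac43|F|^2+\big(\tfrac43\pb\pa+\tfrac i3\pa_0+\tfrac1{12}R\big)|U|^2 .$$
Adding $I_2$ and using $\pb\pa U=\pa\pb U+i\pa_0U$ gives (\ref{e5b}).
\end{proof}

\subsection{Conformally Einstein solutions}
The following test shows that the Bach equations have many more solutions than the Einstein equations.
\begin{lemma}\label{ein}
Let a metric of Theorem \ref{main} be conformally Einstein on an open set. Then $|U|=|V|$ there. If $U=V=0$, then $|Y|=|F|$. If moreover $Y=F=0$, then $|P|=|Q|$.
\end{lemma}
\begin{proof}
If $w^{-2}g$ is Einstein, then $D^2w+\Phi_{00}w=0$, and the spinor $w^{-1}\Psi_{\sf ABCD}$ is divergence-free \cite{KNT,PR}. So $w=w_0\cos\frac12(r-r_0)$ with real functions $w_0,r_0$ on $M$. If $\Psi_k=0$ for $k<j$, the formula for $p_{j-1}$ shows that $\Psi_j/w$ has mode $\frac72-j$. Hence the two modes of $\Psi_j$ have the same modulus.
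\end{proof}

\section{Application 1: Metrics which are constant along the congruence}\label{app1}
In our conventions the Fefferman metric \cite{Lee} of $M$ is
$$g_{\rm Fef}=2\la\big(\der r-\tfrac23\Gamma+\tfrac16R\la\big)-2\mu\bar\mu .$$
For a function $F$ on $M$ of weight $1$, the section $F\la\dz\mu$ of the canonical bundle is closed iff $\pb F=0$.

\begin{theorem}\label{kill}
A lift \eqref{met} with coefficients independent of $r$ is Bach flat if and only if $g=g_{\rm Fef}+2\la\eta$, where $\eta$ is a real 1-form on $M$ such that
\begin{equation}\label{OF}
\der\eta=\tfrac{4i}3\la\dz(F\mu-\bar F\bar\mu),\qquad \pb F=0,\qquad \Ob=-\tfrac43|F|^2 .
\end{equation}
Every $F$ satisfying the last two equations occurs locally, and it determines $g$ up to a shift of $r$ by a function on $M$. The metric has type III where $F\neq0$. It is conformally Einstein on an open set only if it is conformally flat there.
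\end{theorem}
\begin{proof}
We have $\Psi_1=0$, and $X=0$ in the normalization (\ref{DX}). As $DH=0$, formula (\ref{H}) holds iff $U=V=0$ and $H=-\frac12R$. Then $g=g_{\rm Fef}+2\la\eta$ with $\eta=\xi+\frac23(\Gamma-R\la)$. By (\ref{str}),
\begin{equation}\label{pe}
\der(\Gamma-R\la)=\la\dz\big((\pa R-i\pb A)\mu+(\pb R+i\pa\bar A)\bar\mu\big),
\end{equation}
so (\ref{dxi}) and (\ref{F}) amount to the first equation in (\ref{OF}). The other two are Proposition \ref{special}(ii) with $U=0$. If $\pb F=0$, the prescribed $\der\eta$ is closed, so $\eta$ exists locally and is unique up to an exact form. Finally $\Psi_3=F$ and $Y=P=0$, and Lemma \ref{ein} applies.
\end{proof}

Where $\Ob\neq0$ this gives a criterion involving only the CR structure.

\begin{corollary}
Suppose that $\Ob\neq0$ at a point. Near this point $M$ has a Bach flat lift independent of $r$ if and only if $\Ob<0$ and the contact form for which $\Ob=-\frac43$ satisfies the pseudo-Einstein condition $\pa R=i\pb A$. In that case $F$ is unique up to a constant phase.
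\end{corollary}
\begin{proof}
For this contact form (\ref{OF}) gives $|F|=1$, and we may rotate $\mu$ so that $F=1$. Then $\pb F=0$ says that $\Gamma$ is a multiple of $\la$, which by (\ref{str}) means $\Gamma=R\la$. Rotations of $\mu$ change $\Gamma$ by arbitrary exact forms. So $\Gamma=R\la$ can be achieved iff (\ref{pe}) vanishes, and the rotation is then unique up to a constant.
\end{proof}

\begin{remark}
The metrics $g_t$ of \cite{HN}, for constant $t\neq0$, are independent of $r$. Represent their oriented congruence by $(\la,\der z)$, with
$$\der\la=i\,\der z\dz\der\bar z+(c\,\der z+\bar c\,\der\bar z)\dz\la .$$
The condition $K_1\equiv0$ says that $c$ is a CR function, and then $K_2$ is represented by the function $k_2$ with $\der c\dz\der z=-k_2\la\dz\der z$. With $\mu=\der z+i\bar c\la$ one finds
$$R=-2|c|^2,\quad A=i(\pa c+c^2),\quad C=\tfrac i3(\pa+3c)k_2,\quad \Ob=-\tfrac13|k_2|^2 .$$
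The metric $g_t$ has $H=-\frac12R$ and $F=\frac14(1-3t)k_2$. For $k_2\neq0$, equation (\ref{OF}) thus reads $(3t-1)^2=4$, with roots $t=1$ and $t=-\frac13$. So the metrics of \cite[Theorem 10.3]{HN} are the two points $F=\mp\frac12k_2$ on a whole circle of Bach flat lifts.
\end{remark}

\section{Application 2: Examples of solutions}\label{app2}
\subsection{Metrics of types II, III and N}
None of the following metrics is conformally Einstein on any open set.

\begin{example}[Type II]
On the Heisenberg group take $\la=\der u+\frac i2(z\der\bar z-\bar z\der z)$ and $\mu=\der z$, so that $\Gamma$, $A$, $R$ and $\Ob$ vanish. In the region $x=z+\bar z>0$ put
$$X=V=0,\qquad U=3x^{-2}\e^{2ir},\qquad \xi=-ix^{-1}(\der z-\der\bar z)+2x^{-2}\la .$$
Then $E=4x^{-3}$, $F=-3ix^{-3}$, and
$$\pb U=0,\qquad \pa U=-4x^{-1}U,\qquad \pa_0U=-4ix^{-2}U .$$
Hence $\pb F=i|U|^2$, and both sides of (\ref{e5b}) equal $12x^{-6}$. So
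$$g=2\la\Big(\der r-\frac{i(\der z-\der\bar z)}{x}+\frac{2-3\cos2r}{x^2}\,\la\Big)-2\,\der z\der\bar z$$
is Bach flat. We have $\Psi_2\neq0$ and $3\Psi_2\Psi_4-2\Psi_3^2=18x^{-6}(\e^{2ir}-1)^2$, so the type is II wherever $\sin r\neq0$. Lemma \ref{ein} applies because $|U|\neq|V|$.
\end{example}

\begin{example}[Type III]\label{su2}
For constants $R>|A|>0$, the equations
$$\der\la=i\mu\dz\bar\mu,\qquad \der\mu=iR\la\dz\mu+\bar A\la\dz\bar\mu$$
define a left invariant CR structure on ${\bf SU}(2)$, with $\Gamma=R\la$. Here $\pa_0A=2iRA$, so $C=-\frac{3i}2RA$ and $\Ob=-\frac32R|A|^2$. Any constant $F$ with $|F|^2=\frac98R|A|^2$ solves (\ref{OF}), and $\eta$ exists globally on $\mathbb S^3$. Each of these CR structures therefore lifts to a Bach flat metric of type III on $\mathbb S^3\times\mathbb S^1$.
\end{example}

\begin{example}[Type N]
Take instead $A=0$ and $R=-\frac23$. The group is now ${\bf SL}(2,\mathbb R)$, and $M$ may be a compact quotient of it. Put $\xi=\mu+\bar\mu$, $X=\e^{ir}$ and $U=V=0$. Then $E=iR$. On constant multiples of $\e^{inr}$ of weight $s$ we have $\pa=\pb=-in$ and $\pa_0=isR$. Formulae (\ref{F})--(\ref{Q}) give
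$$F=Y=0,\qquad P=\tfrac12\e^{-ir},\qquad Q=\tfrac12,$$
and the equations of Proposition \ref{special}(i) hold. So
$$g=2\la\big(\der r+(1+\e^{ir})\mu+(1+\e^{-ir})\bar\mu-(\tfrac76+\cos r)\la\big)-2\mu\bar\mu$$
is Bach flat on the closed manifold $M\times\mathbb S^1$. Since $\Psi_4=\e^{-ir/2}\cos\frac r2$, it has type N off the hypersurface $r=\pi$. As a type N metric it occurs in \cite[\S3.1, $k=0$]{NPl}, where its Bach tensor is not considered. It is not a Fefferman metric, because $C=0$ while $\Psi_4\not\equiv0$.

Here $|P|=|Q|$, so a further argument is needed. If $w^{-2}g$ were Einstein, the proof of Lemma \ref{ein} would give $\Psi_4/w=f\e^{-ir/2}$ with a real nonvanishing function $f$ on $M$. The equation $(\delta+\tau)(\Psi_4/w)=0$ from (\ref{pq}) would then give $\der\log|f|=\frac i2(\mu-\bar\mu)+h\la$ for some function $h$. Taking the exterior derivative we would get first $h=0$ and then $R=0$, which is false.
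\end{example}

\subsection{Failure of the Goldberg--Sachs theorem}
In Example \ref{su2} take $R=8$, $\bar A=i$ and $F=3$. Since $\der(\mu+\bar\mu)=7i\la\dz(\mu-\bar\mu)$, the Bach flat metric is
\begin{equation}\label{gs}
g=2\la\big(\der r+\tfrac47(\mu+\bar\mu)-4\la\big)-2\mu\bar\mu .
\end{equation}
With $m=\mu-\la$ and $n=\der r-\frac37(\mu+\bar\mu)-3\la$ we have
$$g=2\la n-2m\bar m,\qquad \der n=-3i\,m\dz\bar m,\qquad \der m=9i\la\dz m-i\,m\dz\bar m .$$
Thus $\der n\dz m\dz n=\der m\dz m\dz n=0$ and $\der n\dz n\neq0$. By \cite[\S3.1]{HLN} this means that the null vector field dual to $n$ generates a twisting shearfree congruence of geodesics. In particular it is a principal null direction. It is not repeated, because $g$ has type III and its only repeated direction is $\pa_r$, which is dual to $\la$. We record this as follows.

\begin{theorem}
The left invariant Lorentzian metric \eqref{gs} on ${\bf SU}(2)\times\mathbb S^1$ is Bach flat, and it has a twisting shearfree congruence of null geodesics which is everywhere tangent to a \emph{simple} principal null direction.
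\end{theorem}

\section{Discussion of the reduced equations}\label{disc}
The Einstein equations produce CR functions on $M$ \cite{LNT,HLN}, and in \cite{TC} this is traced to a second order equation of the form (\ref{e2}). The same mechanism operates for the Bach equations. It leads back to the oriented congruences of \cite{HN}.

\begin{proposition}\label{cr}
For a metric of Theorem \ref{main} let $f=U$. If $U\equiv V\equiv0$ let instead $f=Y$, and if also $Y\equiv F\equiv0$ let $f=Q$. Near a point where $f\neq0$, the pair
$$(\la,\ \mu'=\mu-ic\la),\qquad c=\pb f/f,$$
defines an oriented congruence on $M$ with twist and without shear. In particular $M$ has a CR function $z$ with $\der z\dz\der\bar z\neq0$. In the case $f=Q$, $M$ is CR embeddable near that point.
\end{proposition}
\begin{proof}
In each case $\pb^2f=i\bar Af$. For $U$ and $Q$ this was shown above. If $\Psi_2=0$, the rule leading to (\ref{b00})--(\ref{b22}) gives $B_{12}=(\delta-\tau)q_2-\bar Ap_2+\Phi_{02}\Psi_3$, and the part of mode $1$ of this is $\pb^2Y-i\bar AY$.

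Since $f$ has a single mode, $c$ is a function on $M$. It has weight $-1$ and satisfies $\pb c+c^2=i\bar A$. By (\ref{str}),
$$\der\mu'=(i\Gamma-c\bar\mu+i\pa c\,\la)\dz\mu'+(\bar A+i\pb c+ic^2)\la\dz\bar\mu,$$
and the last term vanishes. So $\der\mu'\dz\mu'=0$, which is the vanishing of shear. By \cite[Lemma 5.1]{HN}, $\mu'=h\,\der z$ with $z$ as stated. The function $h$ has weight $-1$, and the formula for $\der\mu'$ gives $\pb h=-ch$.

If $f=Q$, then $hQ$ is a function on $M$ of weight $1$ with $\pb(hQ)=0$. Thus $hQ\la\dz\mu$ is a nonvanishing closed section of the canonical bundle. By Jacobowitz's theorem \cite{Ja}, such a section together with a CR function $z$ with $\der z\dz\der\bar z\neq0$ implies local embeddability.
\end{proof}

For the Fefferman metric $Q=C$. Hence a smooth CR manifold with $\Ob\equiv0$ is locally embeddable near every point at which Cartan's invariant is nonzero. We have not been able to decide whether \emph{every} solution of (\ref{e1})--(\ref{e5}) has a locally embeddable CR structure. The question is open already for Theorem \ref{kill} with $F\neq0$. There we have a nonvanishing closed section of the canonical bundle, but by Curry's example \cite{Cu} this alone is not enough.

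\begin{thebibliography}{99}
\bibitem{Cu} S. N. Curry, A smooth counterexample to the Trautman conjecture, arXiv:2609.03198.
\bibitem{CE} S. N. Curry, P. Ebenfelt, Bounded strictly pseudoconvex domains in $\mathbb C^2$ with obstruction flat boundary, arXiv:1803.09053.
\bibitem{Ga} M. Ganji, Smooth quasi-Einstein lifts of locally embeddable three-dimensional CR manifolds, arXiv:2610.24455.
\bibitem{GHN} A. R. Gover, C. D. Hill, P. Nurowski, Sharp version of the Goldberg--Sachs theorem, arXiv:0911.3364.
\bibitem{GH} C. R. Graham, K. Hirachi, The ambient obstruction tensor and $Q$-curvature, in \emph{AdS/CFT correspondence: Einstein metrics and their conformal boundaries}, Eur. Math. Soc., 2005, 59--71.
\bibitem{HLN} C. D. Hill, J. Lewandowski, P. Nurowski, Einstein's equations and the embedding of 3-dimensional CR manifolds, \emph{Indiana Univ. Math. J.} {\bf 57} (2008) 3131--3176.
\bibitem{HN} C. D. Hill, P. Nurowski, Intrinsic geometry of oriented congruences in three dimensions, arXiv:0808.1843.
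\bibitem{Ja} H. Jacobowitz, The canonical bundle and realizable CR hypersurfaces, \emph{Pacific J. Math.} {\bf 127} (1987) 91--101.
\bibitem{KNT} C. N. Kozameh, E. T. Newman, K. P. Tod, Conformal Einstein spaces, \emph{Gen. Rel. Grav.} {\bf 17} (1985) 343--352.
\bibitem{Lee} J. M. Lee, The Fefferman metric and pseudohermitian invariants, \emph{Trans. Amer. Math. Soc.} {\bf 296} (1986) 411--429.
\bibitem{LN} J. Lewandowski, P. Nurowski, Algebraically special twisting gravitational fields and CR structures, \emph{Class. Quantum Grav.} {\bf 7} (1990) 309--328.
\bibitem{LNT} J. Lewandowski, P. Nurowski, J. Tafel, Einstein's equations and realizability of CR manifolds, \emph{Class. Quantum Grav.} {\bf 7} (1990) L241--L246.
\bibitem{NP} E. T. Newman, R. Penrose, An approach to gravitational radiation by a method of spin coefficients, \emph{J. Math. Phys.} {\bf 3} (1962) 566--578.
\bibitem{NPl} P. Nurowski, J. F. Pleba\'nski, Non-vacuum twisting type N metrics, arXiv:gr-qc/0007017.
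\bibitem{NS} P. Nurowski, G. A. J. Sparling, 3-dimensional Cauchy--Riemann structures and 2nd order ordinary differential equations, arXiv:math/0306331.
\bibitem{PR} R. Penrose, W. Rindler, \emph{Spinors and space-time}, vols. 1 and 2, Cambridge University Press, 1984 and 1986.
\bibitem{TC} A. Taghavi-Chabert, Perturbations of Fefferman spaces over CR three-manifolds, arXiv:2303.07328.
\bibitem{We} S. M. Webster, Pseudo-Hermitian structures on a real hypersurface, \emph{J. Differential Geom.} {\bf 13} (1978) 25--41.
\end{thebibliography}
\end{document}
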